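\documentclass[12pt]{amsart}

\usepackage{amssymb}
\newtheorem{thm}{Theorem}

\begin{document}
\title[Freiman models in affine groups]{A pigeonhole argument for Freiman models in affine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hegyv\'ari and Hennecart, improving on Green, constructed arbitrarily large sets $A_0$ with $|A_0\cdot A_0|<2|A_0|$ whose large subsets are not Freiman $6$-isomorphic to dense subsets of any finite group. Their proof, like the shorter one of Shkredov, relies on an incidence theorem and on the structure of finite nilpotent groups.

We prove their theorem by the pigeonhole principle, taking for $A_0$ a coset in the affine group of a finite field. A variant of the argument applies to Freiman $4$-isomorphisms.
\end{abstract}

\maketitle

\section{\bf Introduction}

For subsets $X$ and $Y$ of a group, we write $X\cdot Y=\{xy\mid x\in X,\ y\in Y\}$, and $X^k$ stands for the set of products of $k$ elements of $X$. The cardinality of $X$ is $|X|$.

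Let $H$ and $G$ be groups, $A\subset H$ and $s\ge2$. An injective map $\pi:A\to G$ is a \emph{Freiman $s$-isomorphism from $A$ into $G$} if
$$
a_1^{\epsilon_1}\cdots a_s^{\epsilon_s}=b_1^{\epsilon_1}\cdots b_s^{\epsilon_s}
\iff
\pi(a_1)^{\epsilon_1}\cdots\pi(a_s)^{\epsilon_s}=\pi(b_1)^{\epsilon_1}\cdots\pi(b_s)^{\epsilon_s}
$$
for all $a_i,b_i\in A$ and $\epsilon_i=\pm1$. The equivalence then also holds for shorter products, since both sides may be padded with a fixed element of $A$.

By a result of Green and Ruzsa \cite[Proposition 1.2]{GR}, a finite set $A$ in an abelian group with $|A\cdot A|\le K|A|$ has a good model: there is a Freiman $s$-isomorphism from $A$ into a group of order at most $f(s,K)|A|$. Green \cite{G} showed that this fails in nonabelian groups for $s\ge64$, even if one may first pass to a large subset. Hegyv\'ari and Hennecart brought $s$ down to $6$. The purpose of this note is to give a simple proof of their theorem.

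\begin{thm}[{\cite[Theorem 1]{HH}}]\label{th1}
For every positive integer $n$ and every $\varepsilon>0$, there are a finite nonabelian group $H$ and a set $A_0\subset H$ such that:
\begin{itemize}
\item[i)] $|A_0|>n$ and $|A_0\cdot A_0|<2|A_0|$;
\item[ii)] if $A\subset A_0$, $|A|\ge|A_0|^{43/44}$ and there is a Freiman $6$-isomorphism from $A$ into a finite group $G$, then $|G|\ge|A|^{33/32-\varepsilon}$.
\end{itemize}
\end{thm}

The simplest earlier proof known to us is due to Shkredov \cite{S}. It needs only a $5$-isomorphism, and gives $|G|\gg|A|^{6\theta/5}$ when $|A|\ge|A_0|^\theta$ with $5/6<\theta<1$. Like \cite{G} and \cite{HH}, it takes place in the Heisenberg group modulo $p$. Vinh's incidence theorem shows that the commutators of elements of $A$ fill the centre, and this produces an element of order $p$ in $G$. A lemma of Green shows that $\pi(A)$ generates a nilpotent group. The Sylow $p$-subgroup of that group is then a nonabelian direct factor, whence $|G|\ge p^3$.

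We need none of these steps, because we use another example. Let $p\ge5$ be a prime, $\mathbb{F}$ the field with $p^2$ elements, $\mathbb{F}_p$ its prime field and $\omega$ a generator of $\mathbb{F}^*$. Let $H$ be the group, under composition, of the affine maps
$$
t\mapsto\lambda t+\mu,\qquad \lambda\in\mathbb{F}^*,\ \mu\in\mathbb{F}.
$$
We call $\lambda$ the slope of the map, and we put
$$
A_0=\{h\in H\mid \text{the slope of $h$ lies in }\omega\mathbb{F}_p^*\}.
$$

The proof runs as follows. The stabilizer in $H$ of a point of $\mathbb{F}$ is abelian, and gives rise to a large abelian subgroup of $G$. If $G$ is small, the pigeonhole principle allows us to recover the point from the subgroup, in such a way that conjugating the subgroup by $\pi(b)$ moves the point by $b$. Hence $G$ distinguishes products of any number of elements of $A$, and there are too many of these.

To recognize points by their stabilizers is a classical device. The propagation under conjugation resembles the argument on ``involved tori'' of Breuillard, Green and Tao \cite[Lemma 5.3]{BGT} and of Pyber and Szab\'o \cite{PS}, which is related to Helfgott's pivot argument (see \cite{He}). Here it is carried out in the unknown group $G$, and no result of those papers is used.

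Sections \ref{s2} and \ref{s3} contain the whole proof of Theorem \ref{th1}, with $53/43$ in place of $33/32-\varepsilon$. Section \ref{s4} is a supplement, showing that the method also improves Shkredov's theorem.

\section{\bf Some properties of affine maps and of Freiman isomorphisms}\label{s2}

\begin{enumerate}
\item Two affine maps that agree at two points are equal. In particular, an element $h\ne1$ of $H$ fixes at most one point.

\item The elements of $H$ fixing $u$ are the maps $t\mapsto u+\lambda(t-u)$, so they commute with each other. Conversely, if $h\ne1$ fixes $u$ and $h'$ commutes with $h$, then $h'$ fixes $u$, since $h'(u)$ is again a fixed point of $h$.

\item Let $\pi$ be a Freiman $s$-isomorphism from $A$ into $G$. Let $c,d,a_1,\dots,a_r\in A$ with $r\le s-2$, and put
$$
z=a_1^{\epsilon_1}\cdots a_r^{\epsilon_r},\qquad
z'=\pi(a_1)^{\epsilon_1}\cdots\pi(a_r)^{\epsilon_r},\qquad \epsilon_i=\pm1.
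$$
Then $c^{-1}d$ commutes with $z$ if and only if $\pi(c)^{-1}\pi(d)$ commutes with $z'$. Indeed, these two conditions can be written as
$$
czc^{-1}=dzd^{-1}\quad\text{and}\quad
\pi(c)z'\pi(c)^{-1}=\pi(d)z'\pi(d)^{-1},
$$
with $r+2\le s$ factors and the same signs on each side.
\end{enumerate}

\section{\bf Proof of Theorem \ref{th1}}\label{s3}

Slopes multiply under composition, so $A_0^k$ is the set of maps with slope in $\omega^k\mathbb{F}_p^*$. Thus
$$
|A_0\cdot A_0|=|A_0|=p^2(p-1),
$$
which gives i) for $p$ large. Moreover, $A_0,A_0^2,\dots,A_0^{p+1}$ are pairwise disjoint, because $\omega$ generates the group $\mathbb{F}^*/\mathbb{F}_p^*$ of order $p+1$.

Let $A$ be a nonempty subset of $A_0$, and $\pi$ a Freiman $6$-isomorphism from $A$ into a finite group $G$. We shall prove that
\begin{equation}\label{main}
|G|\ge\frac{|A|^2}{p^2}.
\end{equation}
This implies ii). Indeed $|A_0|\ge p^{8/3}$ as $p\ge5$, so if $|A|\ge|A_0|^{43/44}$, then $p^2\le|A_0|^{3/4}\le|A|^{33/43}$, and \eqref{main} gives $|G|\ge|A|^{53/43}\ge|A|^{33/32}$.

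Suppose that \eqref{main} fails. Since $|G|\ge|A|$, we have $|A|>p^2$. We say that an abelian subgroup $S$ of $G$ \emph{marks} the point $u\in\mathbb{F}$ if there are distinct $a,a'\in A$ such that
\begin{equation}\label{mark}
a(u)=a'(u)\quad\text{and}\quad\pi(a)^{-1}\pi(a')\in S.
\end{equation}

\medskip
\noindent\textbf{First step:} \emph{Each $u\in\mathbb{F}$ is marked by an abelian subgroup $S_u$ of order at least $|A|/p^2$.}

By the pigeonhole principle, there is a set $A_u\subset A$ of at least $|A|/p^2>1$ maps taking the same value at $u$. The elements $a^{-1}a'$ with $a,a'\in A_u$ fix $u$, so they commute with each other by Property 2. By Property 3 with $r=2$, so do the elements $\pi(a)^{-1}\pi(a')$. The subgroup $S_u$ that they generate is abelian, marks $u$, and has at least $|A_u|$ elements since $\pi$ is injective.

\medskip
\noindent\textbf{Second step:} \emph{Let $S$ be an abelian subgroup of index less than $|A|$ which marks $u$, and let $b\in A$. Then $S'=\pi(b)S\pi(b)^{-1}$ marks $b(u)$ and no other point.}

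Since $S'$ has fewer than $|A|$ left cosets, there are distinct $c,d\in A$ with $\pi(c)^{-1}\pi(d)\in S'$. Consider any such pair, and take $a,a'$ as in \eqref{mark}. The elements
$$
\pi(c)^{-1}\pi(d)\quad\text{and}\quad\pi(b)\pi(a)^{-1}\pi(a')\pi(b)^{-1}
$$
lie in $S'$, so they commute. By Property 3 with $r=4$, the map $c^{-1}d$ commutes with $ba^{-1}a'b^{-1}$. The latter fixes $b(u)$ and is not the identity, so $c^{-1}d$ fixes $b(u)$ by Property 2. Hence $c$ and $d$ agree at $b(u)$, and by Property 1 they agree nowhere else.

\medskip
\noindent\textbf{Third step:} \emph{Counting products.}

The subgroups $S_u$ and their conjugates have index at most $p^2|G|/|A|<|A|$. For each $h\in A\cup A^2\cup\dots\cup A^{p+1}$, choose a factorization $h=b_1\cdots b_k$ with $k\ge1$ and $b_i\in A$, and put
$$
g_h=\pi(b_1)\cdots\pi(b_k).
$$
Apply the second step with $b=b_k,\dots,b_1$ in turn. It shows that, for every $u\in\mathbb{F}$, the subgroup $g_hS_ug_h^{-1}$ marks $h(u)$ and no other point. Thus $g_h$ determines $h$, that is, $h\mapsto g_h$ is injective. The sets $A,A^2,\dots,A^{p+1}$ are pairwise disjoint and each has at least $|A|$ elements. As $|A|<p^3$, we get
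$$
|G|\ge(p+1)|A|>\frac{|A|^2}{p^2},
$$
contrary to our supposition. This proves \eqref{main} and Theorem \ref{th1}. \qed

\section{\bf A variant for Freiman $4$-isomorphisms}\label{s4}

Six factors were needed only in the second step. If we allow that step to fail for a few elements $b$, then four are enough.

\begin{thm}\label{th2}
If $A\subset A_0$ and there is a Freiman $4$-isomorphism $\pi$ from $A$ into a finite group $G$, then $|G|\ge|A|^2/(4p^2)$.
\end{thm}

Since $p^2\le2|A_0|^{2/3}$, this gives $|G|\ge\frac18|A|^{2-2/(3\theta)}$ whenever $|A|\ge|A_0|^\theta$. The exponent exceeds $1$ for $\theta>2/3$, and exceeds Shkredov's $6\theta/5$ throughout his range $5/6<\theta<1$. For $A=A_0$ the bound is sharp up to a constant factor, as the choice $G=H$ shows.

\begin{proof}
Suppose that $|G|<|A|^2/(4p^2)$. Then $|A|>p^2$, and the first step, which used only four factors, provides abelian subgroups $S_0$ and $S_1$ of index less than $|A|/4$ marking $0$ and $1$ respectively.

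Let $S$ be any abelian subgroup marking a point $u$, with $a,a'$ as in \eqref{mark}. Then $S$ marks no other point. Indeed, if $c,d\in A$ are distinct and $\pi(c)^{-1}\pi(d)\in S$, then $c^{-1}d$ commutes with $a^{-1}a'$ by Property 3, so $u$ is its unique fixed point.

Next, for all $b\in A$ with at most $|G|/|S|$ exceptions, the coset $S\pi(b)$ contains $\pi(b')$ for some $b'\in A$ other than $b$. In that case $\pi(b')\pi(b)^{-1}\in S$, so $b'b^{-1}$ commutes with $a^{-1}a'$ by Property 3, and therefore fixes $u$. This means that $b$ and $b'$ agree at $b^{-1}(u)$. The subgroup $\pi(b)^{-1}S\pi(b)$ contains $\pi(b)^{-1}\pi(b')$, so it marks $b^{-1}(u)$.

Let $E$ be the set of those $h\in H$ for which there is $g\in G$ such that $gS_0g^{-1}$ marks $h(0)$ and $gS_1g^{-1}$ marks $h(1)$. Such a $g$ determines $h$ by Property 1, so $|E|\le|G|$. The identity belongs to $E$. If $h\in E$, then, replacing $g$ by $\pi(b)^{-1}g$, we see that $b^{-1}h\in E$ for more than $|A|/2$ elements $b\in A$. By induction on $k$, the set $E$ contains more than $|A|/2$ maps with slope in $\omega^{-k}\mathbb{F}_p^*$ for each $k=1,\dots,p+1$. Hence $|G|>(p+1)|A|/2>|A|^2/(4p^2)$, a contradiction.
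\end{proof}

\end{document}
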